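\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Ruzsa's spanning problem in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove commutativity from the theorem of Fox--Pham and Jing--Kong--Roy on Ruzsa's conjecture. If $A$ is a finite subset of any group, $|A^2|\leq K|A|$, and $|A^3|\leq \exp(K^{1/17})|A|$, then $\gen A$ has a subgroup of index at most $|A|$ with at most $(2+o(1))K$ generators. If $|A^m|\leq K|A|$ for some $m\geq3$, then $(1+o(1))(m!K)^{1/(m-1)}$ generators suffice. These coefficients are optimal.

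For sets with $|A^3|\leq K|A|$ in $2$-step nilpotent groups of exponent $r$, we prove that $|\gen A|\leq r^{(1/2+o(1))K}|A|$, as predicted by Jing, Kong, and Roy. In step $s$ the bound is $r^{(c_s+o(1))K^{s/2}}|A|$, where $c_s$ is given by an extremal problem for graphs and is optimal when $r$ is coprime to $s!$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how large the group generated by a finite set $A$ can be when a product set $A^m$ is small. In an abelian group of exponent $r$, Ruzsa~\cite{Ruzsa} conjectured that $|A+A|\leq K|A|$ implies $|\gen A|\leq r^{O(K)}|A|$. Jing, Kong, and Roy~\cite[Theorem 1.2]{JKR} proved that
\begin{equation}\label{eq:JKR}
 |\gen A|\leq r^{(2+o(1))K}|A|,
\end{equation}
and the same bound had been announced by Fox and Pham, see~\cite{CFPY}. One may read \eqref{eq:JKR} as saying that, up to a factor $|A|$, the group $\gen A$ is no larger than a group with $(2+o(1))K$ generators. We show that in this form the statement needs neither commutativity nor bounded exponent.

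We start from a noncommutative version of Freiman's dimension lemma. A set $X$ is \emph{irredundant} over a subgroup $H$ if $x\notin\gen{H,X\setminus\{x\}}$ for every $x\in X$. For $m\geq2$ and $K\geq1$, put
\[
 \kappa=(m!\,K)^{1/(m-1)}.
\]
Thus $\kappa=2K$ when $m=2$, and $\kappa=\sqrt{6K}$ when $m=3$.

\begin{proposition}\label{prop:freiman}
Let $G$ be a group, $H\leq G$, and let $A\subseteq G$ be finite and nonempty with $|A^m|\leq K|A|$. Suppose that $(A\cup A^{-1}\cup\{1\})^m$ meets at most $D$ right cosets of $H$, where $D\geq3$. If $X\subseteq A$ is irredundant over $H$, then
\[
 |X|\leq \kappa+O_m\bigl(\sqrt\kappa\,\log^mD+\log^{2m}D\bigr).
\]
\end{proposition}

Together with a covering argument, this gives our main result. We write $d(M)$ for the least number of generators of a group $M$.

\begin{theorem}\label{thm:main}
Let $G$ be any group, let $m\geq2$, and let $A\subseteq G$ be finite and nonempty. Suppose that $|A^m|\leq K|A|$ and $|A^3|\leq L|A|$, and put $\ell=\log(3L)$. Then there is a subgroup $M\leq\gen A$ such that
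\[
 [\gen A:M]\leq|A|
 \qquad\text{and}\qquad
 d(M)\leq\kappa+O_m\bigl(\sqrt\kappa\,\ell^{4m}+\ell^{8m}\bigr).
\]
\end{theorem}

When $m\geq3$ we can take $L=K$, so there is only one hypothesis. When $m=2$ and $G$ is abelian, Pl\"unnecke's inequality allows $L=K^3$. For $m=2$ in general groups, some bound on $|A^3|$ is necessary, by \cite[Example 6.2]{JKR}. The main term $\kappa$ is optimal for every $m$, see Example~\ref{ex:simplex}.

Let $\mathcal C$ be a class of finite groups of exponent dividing $r$ which is closed under taking subgroups. Let $b_{\mathcal C}(n)$ be the largest order of a group $M\in\mathcal C$ with $d(M)\leq n$. It is finite by the solution of the restricted Burnside problem~\cite{Zel}. The following is immediate from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:main}
Let $G\in\mathcal C$ and let $A\subseteq G$ be nonempty.
\begin{enumerate}
\item If $|A^2|\leq K|A|$ and $|A^3|\leq\exp(K^{1/17})|A|$, then $|\gen A|\leq b_{\mathcal C}\bigl((2+o(1))K\bigr)|A|$.
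\item If $m\geq3$ and $|A^m|\leq K|A|$, then $|\gen A|\leq b_{\mathcal C}\bigl((1+o(1))\kappa\bigr)|A|$.
\end{enumerate}
\end{corollary}

For abelian groups $b_{\mathcal C}(n)\leq r^n$, so (1) contains \eqref{eq:JKR}. We do not sharpen the lower order term in the abelian case. Any set of at most $K^{1/(m-1)}$ elements satisfies $|A^m|\leq K|A|$. Hence, for every $\mathcal C$, the largest value of $|\gen A|/|A|$ over sets with $|A^3|\leq K|A|$ lies between
\[
 b_{\mathcal C}(\sqrt K)/\sqrt K
 \qquad\text{and}\qquad
 b_{\mathcal C}\bigl((\sqrt6+o(1))\sqrt K\bigr).
\]

Before \eqref{eq:JKR}, Ruzsa's conjecture was known for $r=2$ by Green and Tao~\cite{GT}, with the exact bound due to Even-Zohar~\cite{EZ}, and for odd primes by Even-Zohar and Lovett~\cite{EZL}. The proof in \cite{JKR} uses these results as an input, while ours does not. Ruzsa's original covering argument works for approximate subgroups of any group, and gives Theorem~\ref{thm:main} with $(2L)^{O(1)}$ generators.

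We next turn to nilpotent groups, where we can close the gap between the constants $1$ and $\sqrt6$. In step $2$, Jing, Kong, and Roy~\cite[Theorem 1.3]{JKR} obtained $|\gen A|\leq r^{(2+o(1))K}|A|$ from $|A^3|\leq K|A|$, and suggested that the right coefficient is $1/2$. We confirm this. Put $r_*=r$ for odd $r$ and $r_*=r/2$ for even $r$.

\begin{theorem}\label{thm:two}
Let $G$ be a $2$-step nilpotent group of exponent $r\geq2$, and let $A\subseteq G$ be finite and nonempty. If $|A^3|\leq K|A|$ with $K\geq2$, then
\[
 |\gen A|\leq r_*^{K/2}\,r^{O(\sqrt K\log^{24}K)}|A|.
\]
\end{theorem}

For every $r$, this is sharp up to the factor $O(\log^{24}K)$ in the second exponent, see Example~\ref{ex:free}.

In higher step the coefficient comes from graph theory. For a graph $\Delta$ on $d$ vertices, let $q_k(\Delta)$ be the number of $k$-cliques divided by $d^k$, so that $q_0=q_1=1$. Let $\mathcal Q$ be the compact set of coordinatewise limits of the sequences $(q_k(\Delta))_{k\geq0}$ as $d\to\infty$. Define
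\[
 \sum_{s\geq1}\rho_s(q)t^s=-\log\sum_{k\geq0}(-1)^kq_kt^k,\qquad
 \tau(q)=1-2q_2+q_3,\qquad
 c_s=\max_{q\in\mathcal Q}\frac{\rho_s(q)}{\tau(q)^{s/2}}.
\]
Here $\tau>0$ on $\mathcal Q$, since $q_2\leq1/2$ and equality forces $q_3=1/6$.

\begin{theorem}\label{thm:step}
Let $s\geq2$, let $G$ be an $s$-step nilpotent group of exponent $r\geq2$, and let $A\subseteq G$ be finite and nonempty. If $|A^3|\leq K|A|$, then
\begin{equation}\label{eq:step}
 |\gen A|\leq r^{(c_s+o(1))K^{s/2}}|A|.
\end{equation}
The coefficient $c_s$ is optimal for every $r$ coprime to $s!$. We have $c_2=1/2$,
\[
 c_3=\max_{0\leq x\leq1}\frac{2-3x^2+x^3}{6\,(1-x^2+x^3/6)^{3/2}}=0.3411\ldots,
\]
and $c_s>1/s$ for all $s\geq3$.
\end{theorem}

Free generators of a free nilpotent group give the coefficient $1/s$, so they are not extremal once $s\geq3$. We have not evaluated $c_s$ for $s\geq4$, and for $s\geq3$ we make no claim of optimality when $r$ has a prime factor at most $s$.

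\subsection{Relation with graph theoretic and covering results}

Conlon, Fox, Pham, and Yepremyan~\cite{CFPY} showed that a set with $|AA^{-1}|\leq K|A|$ in any group is spanned by $O(K\log|A|)$ elements, and a positive proportion of it is connected using $O(K+\log|A|)$ colors. These bounds depend on $|A|$.

A different line of work covers $A$ by few cosets of a structured subgroup. This includes the theorem of Breuillard, Green, and Tao~\cite{BGT}, its recent quantitative forms (see \cite{QS} and the announcement~\cite{JT}), and Agrawal's polynomial bound for nilpotent groups of bounded exponent~\cite{Agr}. Such a cover does not count how many of the cosets are independent, which is the task of Proposition~\ref{prop:freiman}. We need only a weak covering statement, and prove it directly in Section~3.

\subsection{Relation to the projection and fibering method}

Section~6 builds on \cite[Proposition 5.1]{JKR}. From there we take the level sets of the fibers over the abelianization, the subgroup generated by the fibers, and the comparison of $xyz$ with $yxz$, which yields one product for each independent commutator and each $z\in A$. Our new input is a description of the coincidences among these products, which yields two.

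\subsection*{Organization}

Section~2 collects standard tools, and Section~3 contains the covering argument. We prove Proposition~\ref{prop:freiman} in Section~4 and Theorem~\ref{thm:main} in Section~5. Section~6 refines the counting for nilpotent groups. The proofs of Theorems~\ref{thm:two} and~\ref{thm:step}, and the examples, are in Section~7.

\subsection*{Notation and convention}

Throughout, $N=\gen A$ and $P=A\cup A^{-1}\cup\{1\}$. We write $[x,y]=x^{-1}y^{-1}xy$, and $\gamma_i$ for the terms of the lower central series. An $s$-step nilpotent group has class at most $s$. Implied constants, and the terms $o(1)$ as $K\to\infty$, may depend on $m$ and $s$, but not on $r$, the group, or the set.

\section{Preliminaries}

\subsection{Generators of abelian and nilpotent groups}

The first two facts are standard.

\begin{fact}\label{fact:ab}
If $U$ is a finite abelian group, then $d(U)=\max_p\dim_{\F_p}(U/pU)$, and $d(U')\leq d(U)$ for every $U'\leq U$.
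\end{fact}

\begin{fact}\label{fact:nil}
Let $M$ be $s$-step nilpotent, of exponent dividing $r$, and generated by $n$ elements. Then $\gamma_i(M)/\gamma_{i+1}(M)$ is generated by the left-normed commutators of length $i$ in these elements, and by Witt's formula it has order at most $r^{n^i/i}$. A subset which generates $M$ modulo $\gamma_2(M)$ generates $M$.
\end{fact}

If $s=2$, then $[y,x]^r=1$ and $1=(xy)^r=[y,x]^{\binom r2}$. So in this case $\gamma_2(M)$ has exponent dividing $\gcd(r,\binom r2)=r_*$.

For a graph $\Delta$, let $\mathfrak L(\Delta)$ be the graded Lie ring over $\Z$ generated by the vertices, subject to $[x,y]=0$ for all edges $xy$. We write $\rho_s(\Delta)$ and $\tau(\Delta)$ for the values of $\rho_s$ and $\tau$ at $q(\Delta)$. The next result goes back to Duchamp and Krob~\cite{DK}; see \cite[Theorem 3.4]{PS} for this formulation.

\begin{fact}\label{fact:lie}
If $\Delta$ has $d$ vertices, then the degree $k$ part of $\mathfrak L(\Delta)$ is free abelian of a rank $\phi_k(\Delta)$ determined by
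\[
 \prod_{k\geq1}(1-t^k)^{\phi_k(\Delta)}=\sum_{k\geq0}(-1)^kq_k(\Delta)(dt)^k.
\]
\end{fact}

Taking logarithms and using $\phi_k\leq d^k$, we get
\begin{equation}\label{eq:phi}
 \phi_s(\Delta)=\rho_s(\Delta)d^s+O(d^{s/2}).
\end{equation}

\subsection{Additive combinatorics}

In this subsection and in Section~3, assume that $|A^3|\leq L|A|$, and put $\ell=\log(3L)$ and $R=(3L)^3$. The following is a consequence of Ruzsa's triangle inequality, see \cite[Section 3]{Hel}.

\begin{fact}\label{fact:ruzsa}
For every $n\geq1$ we have $|P^n|\leq R^n|A|$.
\end{fact}

The next lemma is a form of the almost periodicity theorem of Croot and Sisask~\cite{CS}. We include the sampling argument in order to fix the bounds. Its use to obtain slow growth follows Schoen~\cite{Schoen} and Sanders~\cite{Sanders}.

\begin{lemma}\label{lem:CS}
There is a symmetric set $T\subseteq P^4$ containing $1$ such that
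\[
 |T|\geq e^{-O(\ell^4)}|A|
 \qquad\text{and}\qquad
 |T^{6n}|\leq R^4e^{0.08n}|A|\quad\text{for all }n\geq1.
\]
\end{lemma}

\begin{proof}
Put $k=6\lceil50\log R\rceil$ and $F(g)=|\{a\in P:ga\in P^2\}|/|P|$. For a $j$-tuple $\mathbf a$ of elements of $P$, put $F_{\mathbf a}(g)=|\{i:ga_i\in P^2\}|/j$. These functions vanish outside $P^3$, and $F=1$ on $P$. Call $\mathbf a$ \emph{accurate} if $|F_{\mathbf a}(g)-F(g)|>1/(4k)$ for fewer than $|P|/(2k)$ elements $g$. By Hoeffding's inequality, for random $\mathbf a$ the expected number of such $g$ is at most $2e^{-j/(8k^2)}|P^3|$. Hence, for some $j=O(\ell^3)$, at least half of all tuples are accurate.

Let $T$ be the set of $t$ such that $|F(gt)-F(g)|>1/(2k)$ for fewer than $|P|/k$ elements $g$. It is symmetric and contains $1$. If $t\in T^k$, then $|F(gt)-F(g)|\leq1/2$ with fewer than $|P|$ exceptions. So $gt\in P^3$ for some $g\in P$. Thus $T^k\subseteq P^4$, and Fact~\ref{fact:ruzsa} gives $|T^{6n}|\leq R^{4\lceil6n/k\rceil}|A|\leq R^4e^{0.08n}|A|$.

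Consider the map $(u,\mathbf a)\mapsto u\mathbf a$, for $u\in P$ and accurate $\mathbf a$. It takes at most $|P^2|^j$ values, so it has a fiber of size at least $\frac12R^{-2j}|A|$. Fix $(u_0,\mathbf a_0)$ in this fiber. If $(u,\mathbf a)$ is also in it and $t=u^{-1}u_0$, then $F_{\mathbf a}(g)=F_{\mathbf a_0}(gt)$ for all $g$, whence $t\in T$. Different members of the fiber give different $t$.
\end{proof}

\section{A covering argument with few generators}

Fix $T$ as in Lemma~\ref{lem:CS} and put $S=T^6$. The following lemma uses the doubling of cubes, as in Erd\H os--R\'enyi~\cite{ER} and Babai--Szemer\'edi~\cite{BS}. We choose each new generator uniformly among cosets, rather than among elements.

\begin{lemma}\label{lem:join}
Consider at most $D$ pairs $(B,B')$ of subsets of $S$, all of size at least $|A|/D$. There is $Y\subseteq S$ with $|Y|=O(\log(DR))$ such that $\gen YB\cap\gen YB'\neq\emptyset$ for every pair.
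\end{lemma}

\begin{proof}
Suppose that $g_1,\dots,g_n\in S$ have been chosen. Put $M=\gen{g_1,\dots,g_n}$ and $C=\{1,g_n\}\cdots\{1,g_1\}\subseteq M\cap S^n$. Call a pair \emph{separated} if $MB\cap MB'=\emptyset$, and let
\[
 \Phi_n=\sum_{(B,B')\text{ separated}}\frac1{|CB||CB'|}.
\]
Choose uniformly one of the right cosets of $M$ which meet $S$, and let $g\in S$ be a representative of it.

In a separated pair, one of the sets, say $B$, meets at most half of these cosets. For fixed $z$, right multiplication by $z$ permutes the right cosets of $M$. So $gz\in MB$ with probability at most $1/2$. Therefore $\xi=|gCB\setminus MB|/|CB|\in[0,1]$ has mean at least $1/2$. Since $CB\subseteq MB$,
\[
 \mathbb E\,\frac{|CB|}{|\{1,g\}CB|}\leq\mathbb E\,\frac1{1+\xi}\leq\mathbb E\Bigl(1-\frac\xi2\Bigr)\leq\frac34.
\]
Adjoining $g$ does not decrease $|CB'|$ and creates no new separated pair. Hence some choice of $g_{n+1}$ gives $\Phi_{n+1}\leq\frac34\Phi_n$.

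If a separated pair remains after $n$ steps, then
\[
 R^{-8}e^{-0.16(n+1)}|A|^{-2}\leq|S^{n+1}|^{-2}\leq\Phi_n\leq(3/4)^nD^3|A|^{-2}.
\]
As $e^{0.16}<4/3$, this forces $n=O(\log(DR))$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $H=\gen T$.
\begin{enumerate}
\item The set $P^m$ meets at most $e^{O(\ell^4)}$ right cosets of $H$.
\item For $x\in P$ we have $|H\cap xHx^{-1}|\geq e^{-O(\ell^4)}|A|$.
\item Let $X\subseteq A$ be minimal with $\gen{H,X}=N$. There is $Y\subseteq H$ with $|Y|=O(\ell^4)$ such that $H=\gen YT^4$ and $N=\gen{X,Y}T^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
A right coset of $H$ which meets $P^m$ contains at least $|T|$ elements of $P^{m+4}$. This gives (1).

For $x\in P$, the map $(t',t)\mapsto t'^{-1}x^{-1}t$ from $T\times T$ to $P^9$ has a fiber of size at least $|T|^2/|P^9|$. So there is $g$ for which $T_x=T\cap xTg$ has size at least $e^{-O(\ell^4)}|A|$. We have
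\[
 T_xT_x^{-1}\subseteq T^2\cap xT^2x^{-1},
\]
which gives (2).

For (3), the elements of $X$ lie in distinct right cosets of $H$, so $|X|\leq e^{O(\ell^4)}$. For each $x\in X\cup X^{-1}\cup\{1\}$, take a maximal $I_x\subseteq T^5$ such that the sets $uT_x$ with $u\in I_x$ are disjoint. Then $|I_x|\leq|T^6|/|T_x|\leq e^{O(\ell^4)}$ and $T^5\subseteq I_xT_xT_x^{-1}$. Apply Lemma~\ref{lem:join} to all the pairs $(uT_x,T_x)$ at once. We obtain $Y$ of size $O(\ell^4)$ with $I_x\subseteq\gen YT_xT_x^{-1}$. Hence
\[
 T^5x\subseteq\gen Y(T_xT_x^{-1})^2x\subseteq\gen YxT^4.
\]
Taking $x=1$ shows that $\gen YT^4$ is closed under right multiplication by $T$, so it equals $H$. Likewise $\gen{X,Y}T^4$ is closed under right multiplication by $T\cup X\cup X^{-1}$, so it equals $N$.
\end{proof}

\section{A noncommutative form of Freiman's lemma}

In this section $H$ is any subgroup such that $P^m$ meets at most $D$ of its right cosets, with $D\geq3$. Let $X\subseteq P^m$ be irredundant over $H$, and put $d=|X|$. Then $d\leq D$.

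A \emph{word of length $n$} is a formal product of $n$ factors $x^{\pm1}$ with $x\in X$ and any number of elements of $H$, in any order. We call the elements of $X$ \emph{letters}. A letter is \emph{single} in a word if it occurs in exactly one of the $n$ factors.

\begin{lemma}\label{lem:label}
There are $1\leq\lambda=O(\log^2D)$ and sets $\Sigma(t)\subseteq X$ of size at most $\lambda$, for $t\in P^m$, with the following property. If $t,t'\in P^m$ and $t'=bt$ for a word $b$ of length at most $5m$, then every single letter of $b$ lies in $\Sigma(t)\cup\Sigma(t')$.
\end{lemma}

\begin{proof}
First fix an ordering $x_1,\dots,x_d$ of $X$, and put $M_j=\gen{H,x_1,\dots,x_j}$. Let $w_j(t)$ be the number of right cosets of $H$ which meet $P^m$ and lie in $M_jt$. Assign the letter $x_j$ to $t$ if $w_j(t)\geq2w_{j-1}(t)$. Since $1=w_0(t)\leq\dots\leq w_d(t)\leq D$, at most $\log_2D$ letters are assigned to $t$.

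Suppose that $x_j$ is single in $b$ and that all other letters of $b$ precede it in the ordering. As $x_j\notin M_{j-1}$, we have $b\in M_j\setminus M_{j-1}$. So $M_{j-1}t$ and $M_{j-1}t'$ are disjoint subsets of $M_jt=M_jt'$, and $x_j$ is assigned to $t$ or to $t'$.

Now take $O(\log D)$ orderings such that, in every set of at most $5m$ letters, each letter comes last in one of the orderings (compare~\cite{Spencer}). Independent random orderings have this property with positive probability: there are at most $(d+1)^{5m}$ requirements, and one ordering meets a given requirement with probability at least $1/(5m)$. Let $\Sigma(t)$ consist of all letters assigned to $t$ in these orderings.
\end{proof}

For the rest of the section assume that
\begin{equation}\label{eq:standing}
 X\subseteq A\qquad\text{and}\qquad|A^m|\leq d^{m-1}|A|.
\end{equation}
For $e\subseteq X$, let $x_e$ be the product of the letters of $e$ in a fixed order. A pair of distinct letters is \emph{visible} from $z\in A$ if both are single in some word $b$ of length at most $4m$ with $bz\in A$.

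\begin{lemma}\label{lem:visible}
There is $Q=O(\lambda^md)$, with $1\leq Q\leq d^2$, such that at most $Q$ pairs are visible from any $z\in A$.
\end{lemma}

\begin{proof}
We may assume $d\geq2(\lambda+5m)$, since otherwise $Q=d^2$ will do. Suppose that $v$ pairs are visible from $z$, and fix a witnessing word $b$ for each of them. For every $u\in A$, at least $v-\lambda d$ of these pairs $e$ avoid $\Sigma(zu)$. For each such $e$, there are $\gg d^{m-2}$ sets $f$ of $m-2$ letters which avoid $\Sigma(zu)$ and the letters of $b$. The element
\[
 t=x_f(bz)u=(x_fb)(zu)
\]
lies in $A^m$, and $e\cup f\subseteq\Sigma(t)$ by Lemma~\ref{lem:label}. Given $t$, there are therefore at most $\lambda^m$ choices of $(e,f)$, and each determines $u$. Hence
\[
 (v-\lambda d)d^{m-2}|A|\ll\lambda^m|A^m|\leq\lambda^md^{m-1}|A|.\qedhere
\]
\end{proof}

For a simplex $A=X$ in a vector space, a typical sum of $k+1$ vertices arises in $k+1$ ways as $x_ez$ with $|e|=k$. The next lemma shows that in general there are few other coincidences.

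\begin{lemma}\label{lem:collision}
Let $Z\leq H\cap N$ be normal in $N$, let $B\subseteq A$ have at most one element in each coset of $Z$, and let $1\leq k\leq m$. One can delete $O(\lambda^{m/2}d^{k-1/2})|B|$ elements of $\binom Xk\times B$ so that the following holds. For each coset $\omega$ of $Z$, the remaining $(e,z)$ with $x_ez\in\omega$ have distinct sets $e$, and the union of these sets has at most $k+1$ letters.
\end{lemma}

\begin{proof}
The sets $e$ are distinct because $e$ and $\omega$ determine $z$. First delete each $(e,z)$ such that $e$ contains a pair visible from $z$. This removes at most $Qd^{k-2}|B|\leq\sqrt Q\,d^{k-1}|B|$ elements. If two different remaining elements $(e,z)$ and $(e',z')$ belong to the same $\omega$, then
\begin{equation}\label{eq:move}
 z'=\zeta x_{e'}^{-1}x_ez\qquad\text{for some }\zeta\in Z.
\end{equation}
The letters of $e\setminus e'$ are single in this word, so $|e\setminus e'|=1$.

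A \emph{sunflower} is a set of three remaining elements, belonging to the same $\omega$, whose sets have $k-1$ letters in common. The \emph{petal} of a member is its other letter. Take a maximal family $\mathcal T$ of disjoint sunflowers. We claim that
\begin{equation}\label{eq:sunflowers}
 |\mathcal T|\leq\delta d^{k-1}|B|,\qquad\text{where }\delta=k+1+\sqrt{2Q}.
\end{equation}

Suppose not. As long as some $z\in B$ occurs in at least one but at most $\delta d^{k-1}$ of the sunflowers, discard those sunflowers. We end with a nonempty family $\mathcal T'$ in which every $z$ that occurs does so with more than $\delta d^{k-1}$ different sets $e$. A letter belongs to at most $d^{k-1}$ sets $e$. So, for such a $z$ and any set $F$ of at most $k+1$ letters, the members $(e,z)$ of sunflowers in $\mathcal T'$ with $e\cap F=\emptyset$ have more than $\sqrt{2Q}$ different petals.

Fix $z$ occurring in $\mathcal T'$. Choose a member $(e,z)$ with petal $x$, and another member $(e',z_1)$ of its sunflower. Next choose a member $(f,z_1)$, with petal $y$, such that $f$ avoids $e\cup e'$. The other two members of this second sunflower have different petals, so one of them, say $(f',z_2)$, has $x\notin f'$. Applying \eqref{eq:move} twice gives
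\[
 z_2=\zeta_2x_{f'}^{-1}x_f\,\zeta_1x_{e'}^{-1}x_e\,z.
\]
This word has length $4k$, and $x$ and $y$ are distinct single letters in it. There are more than $\sqrt{2Q}$ choices of $x$, and for each of them more than $\sqrt{2Q}$ choices of $y$. So more than $Q$ pairs are visible from $z$. This contradiction proves \eqref{eq:sunflowers}.

Delete all members of the sunflowers in $\mathcal T$. In total we have deleted $O(\sqrt Q\,d^{k-1})|B|$ elements, and no sunflower remains. If $e,e',e''$ are distinct remaining sets for the same $\omega$, and $e''$ has a letter $v\notin e\cup e'$, then $e''\setminus\{v\}\subseteq e\cap e'$, which gives a sunflower. Hence all remaining sets for $\omega$ lie in $e\cup e'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:freiman}]
We may assume $d>\kappa$, so that \eqref{eq:standing} holds. Apply Lemma~\ref{lem:collision} with $Z=\{1\}$, $B=A$, and $k=m-1$. Each element of $A^m$ equals $x_ez$ for at most $m$ of the remaining $(e,z)$. Thus
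\[
 mK\geq\binom d{m-1}-O(\lambda^{m/2}d^{m-3/2}).
\]
It follows that $\kappa/d\geq(\kappa/d)^{m-1}\geq1-O(\lambda^{m/2}d^{-1/2})$. Hence $\sqrt d\leq\sqrt\kappa+O(\log^mD)$, and we square this inequality.
\end{proof}

\section{Proof of the spanning theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H,X,Y$ as in Proposition~\ref{prop:cover}. By minimality, $X$ is irredundant over $H$. Proposition~\ref{prop:freiman} applies with $\log D=O(\ell^4)$ and gives
\begin{equation}\label{eq:sizeX}
 |X|\leq\kappa+O(\sqrt\kappa\,\ell^{4m}+\ell^{8m}).
\end{equation}
The subgroup $\gen{X,Y}$ has at most $|X|+O(\ell^4)$ generators, and its index in $N$ is at most $|T^4|\leq R^{16}|A|$. Adjoining an element outside a subgroup at least halves the index. After adjoining $O(\ell)$ elements, we obtain a subgroup of index at most $|A|$.
\end{proof}

\section{A refinement of the counting argument in nilpotent groups}

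From now on $N$ is $s$-step nilpotent of exponent dividing $r$, and $|A^3|\leq K|A|$. We take $m=3$ and $L=K$, keep $H,X,Y$ from Proposition~\ref{prop:cover}, and write $d=|X|$, $\gamma_i=\gamma_i(N)$, and $Z=\gamma_2$. By \eqref{eq:sizeX}, $d=O(\sqrt K)$.

We first show that the fibers of $A$ over $N/Z$ contribute few generators. Put
\[
 W_0=(H\cap Z)\gamma_3,\qquad W_1=\gen{W_0,\,A^{-1}A\cap Z}.
\]

\begin{lemma}\label{lem:fibers}
We have $d(W_1/W_0)=O(\ell^8\sqrt K)$.
\end{lemma}

\begin{proof}
Let $V\subseteq A^{-1}A\cap Z$ be minimal with $\gen{W_0,V}=W_1$. Since $Z$ is central modulo $\gamma_3$, we have $\gen{H\gamma_3,V'}\cap Z=\gen{W_0,V'}$ for every $V'\subseteq V$. So $V$ is irredundant over $H\gamma_3$. Lemma~\ref{lem:label} gives sets $\Sigma'(t)\subseteq V$ of size $O(\ell^8)$.

Write each $v\in V$ as $a_{v,0}^{-1}a_{v,1}$ with $a_{v,i}\in A$. For distinct $v,w\in V$ and $z\in A$, consider
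\[
 t_{ij}=a_{v,i}a_{w,j}z\in A^3,\qquad i,j\in\{0,1\}.
\]
Modulo $\gamma_3$ we have $t_{ij}=v^iw^jt_{00}$. So $v\in\Sigma'(t_{0j})\cup\Sigma'(t_{1j'})$ for all $j,j'$, and hence there is $i$ with $v\in\Sigma'(t_{i0})\cap\Sigma'(t_{i1})$. Similarly there is $j$ with $w\in\Sigma'(t_{0j})\cap\Sigma'(t_{1j})$. Thus $v,w\in\Sigma'(t_{ij})$. As $t_{ij},i,j,v,w$ determine $z$, we get $|V|(|V|-1)|A|\ll\ell^{16}|A^3|$.
\end{proof}

For the rest of this section assume $d\geq\sqrt K$, so that \eqref{eq:standing} holds. By Fact~\ref{fact:nil} and the minimality of $X$, the set $X$ is irredundant over $HZ$. We use Section~4 with $HZ$ in place of $H$, and the terms $\Sigma$, $\lambda$, $Q$, and visible refer to this choice. In particular $\lambda=O(\ell^8)$ and $Q=O(\ell^{24}d)$.

Let $W$ be a subgroup with $W_1\leq W\leq Z$. It is normal in $N$. We write $Z/W$ additively and take commutators in this group, where they are biadditive and depend only on classes modulo $Z$. For $e=\{x,y\}$, taken in the fixed order, put $\beta_e=[x,y]$. Let $\Delta$ be the graph on $X$ whose edges are the pairs with $\beta_e=0$. For $z\in A$, define
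\[
 U_z=\bigl\langle[u,x]:u\in\Sigma(z)\cup\{z\},\ x\in X\bigr\rangle\leq Z/W,
 \qquad\text{so that}\quad d(U_z)\leq(\lambda+1)d.
\]
Call $(e,z)\in\binom X2\times A$ \emph{good} if $\beta_e\notin U_z$ and $e$ is not visible from $z$. In that case $e\cap\Sigma(z)=\emptyset$.

\begin{proposition}\label{prop:joint}
If $g$ is the number of good elements of $\binom X2\times A$, then
\[
 |A^3|\geq2g+\max\bigl\{0,\ q_3(\Delta)d^2-O(\ell^{12}d^{3/2})\bigr\}|A|.
\]
\end{proposition}

\begin{proof}
Number the elements of $A$ in each coset of $Z$, and let $A_j$ be the set of those with number $j$. Let $F_j$ be the set of cosets of $W$ containing at least $j$ elements of $A^3$. Then
\begin{equation}\label{eq:levels}
 |A|=\sum_j|A_j|,\qquad|A^3|=\sum_j|F_j|.
\end{equation}
If $z\in A_j$, then $A\cap zZ$ has at least $j$ elements and lies in $zW$. So for $x,y\in X$, the product of $x,y,z$ in any order lies in a member of $F_j$.

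Fix $j$. Call a coset $\omega$ of $Z$ \emph{occupied} if it contains $x_ez$ for some $(e,z)\in\binom X2\times A_j$, and \emph{rich} if $(e,z)$ can be chosen good. Every occupied coset contains a member of $F_j$.

\medskip\noindent\emph{Rich cosets.}
Let $(e_1,z_1),\dots,(e_n,z_n)$ be all the good elements with $z_i\in A_j$ and $x_{e_i}z_i\in\omega$. We show that $\omega$ contains at least $2n$ members of $F_j$.

Let $i\neq l$. The pairs $e_i,e_l$ are distinct, and they intersect by \eqref{eq:move}, since $e_i$ is not visible from $z_i$. Write $e_i=\{x,y\}$ and $e_l=\{x',y\}$, so that $z_l=x'^{-1}xz_i$ modulo $Z$. As $x'\notin\Sigma(z_l)$, Lemma~\ref{lem:label} gives $x'\in\Sigma(z_i)$. Therefore
\begin{equation}\label{eq:inU}
 \beta_{e_l}\in U_{z_i}.
\end{equation}
Moreover,
\begin{equation}\label{eq:notinU}
 [z_l,x'y]=[z_i,x']+[z_i,y]+[x,x']-[x',y]+[x,y]\notin U_{z_i},
\end{equation}
because the first four terms lie in $U_{z_i}$ and the last is $\pm\beta_{e_i}$.

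Put $C_l=\gen{\beta_{e_l},\dots,\beta_{e_n}}$ and $C_{n+1}=0$. By \eqref{eq:inU} we have $C_{l+1}\leq U_{z_l}$, so $\beta_{e_l}\notin C_{l+1}$. Let $\nu_l$ be the number of cosets of $C_l$ in $\omega/W$ which meet $F_j$. For $e_l=\{x',y\}$, consider the two pairs
\[
 \{z_lx'y,\ z_lyx'\}\qquad\text{and}\qquad\{x'yz_l,\ yx'z_l\},
\]
viewed in $F_j$. Each pair lies in one coset of $C_l$ and meets two cosets of $C_{l+1}$. In particular $\nu_2\geq2$. If $l\geq2$, then $C_l\leq U_{z_1}$, so \eqref{eq:notinU} with $i=1$ shows that the two pairs lie in different cosets of $C_l$. Hence $\nu_{l+1}\geq\nu_l+2$, and $\nu_{n+1}\geq2n$ as claimed.

\medskip\noindent\emph{Other occupied cosets.}
Let $n_0$ be the number of occupied cosets which are not rich. Apply Lemma~\ref{lem:collision} with $k=3$ and $B=A_j$, and let $n_1=O(\ell^{12}d^{5/2})|A_j|$ be the number of deleted elements. For a coset $\omega$ of $Z$, let $\mathcal F(\omega)$ be the family of remaining triples of letters belonging to $\omega$.

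Take a remaining $(e,z)$ such that $e$ is a triangle of $\Delta$, and let $\omega=x_ezZ$. If $\mathcal F(\omega)=\{e\}$, choose any $v\in e$. Otherwise the union of $\mathcal F(\omega)$ has four letters, and we let $v$ be the one outside $e$. The map $(e,z)\mapsto(\omega,v)$ is injective, so it has at least $q_3(\Delta)d^3|A_j|-n_1$ values. In both cases $v$ lies in a member of $\mathcal F(\omega)$, so $v^{-1}\omega$ is occupied. Also, $e'\setminus\{v\}\subseteq e$ for every $e'\in\mathcal F(\omega)$.

There are at most $n_0d$ values $(\omega,v)$ for which $v^{-1}\omega$ is not rich. If it is rich, take a good $(f,z')$ with $z'\in A_j$ and $x_fz'\in v^{-1}\omega$. Since $\beta_f\neq0$, we have $f\not\subseteq e$. So either $v\in f$, or $(f\cup\{v\},z')$ was deleted. As $(f,z',v)$ determines $(\omega,v)$, this case accounts for at most $d^2|A_j|+3n_1$ values. Therefore
\[
 n_0\geq\bigl(q_3(\Delta)d^2-O(\ell^{12}d^{3/2})\bigr)|A_j|.
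\]

We have shown that $|F_j|$ is at least $n_0$ plus twice the number of good $(e,z)$ with $z\in A_j$. Summing over $j$ and using \eqref{eq:levels} completes the proof.
\end{proof}

\section{Proof of the nilpotent theorems}

We keep the notation of Section~6 and put $M=\gen{X,Y}$. By Proposition~\ref{prop:cover} and Fact~\ref{fact:nil},
\begin{equation}\label{eq:order}
 |H|\leq|\gen Y||T^4|\leq r^{O(\ell^{4s})}|A|,\qquad|N|=|H|\,[M:M\cap H].
\end{equation}
So it remains to bound $[M:M\cap H]$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $\gamma_3=1$ and $W_0=H\cap Z$. Take $W=W_1$, let $U\leq Z/W$ be generated by the commutators $\beta_e$, and put $\mu=d(U)$. We claim that
\begin{equation}\label{eq:mu}
 \mu\leq K/2+O(\ell^{24}\sqrt K).
\end{equation}
If $d<\sqrt K$, this follows from $\mu\leq\binom d2$. Otherwise, by Fact~\ref{fact:ab}, choose a prime $p$ and a set $E$ of $\mu$ pairs such that the $\beta_e$ with $e\in E$ form a basis of $U/pU$. Any $n$ of these elements generate a group which needs $n$ generators. So, again by Fact~\ref{fact:ab}, each $U_z$ contains at most $(\lambda+1)d$ of them. It follows that $g\geq(\mu-(\lambda+1)d-Q)|A|$. Proposition~\ref{prop:joint} gives $2g\leq K|A|$, which proves \eqref{eq:mu}.

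The image of $\gamma_2(M)$ in $Z/W$ is generated by $U$ and at most $|Y|(d+|Y|)$ further commutators, and $|U|\leq r_*^\mu$. Hence
\[
 [M:M\cap H]\leq[M:\gamma_2(M)]\,|\gamma_2(M)W_0/W_0|
 \leq r^{(|Y|+1)(d+|Y|)}\,|W_1/W_0|\,r_*^\mu.
\]
The theorem follows from Lemma~\ref{lem:fibers}, \eqref{eq:order}, and \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
\emph{The upper bound.}
Graphs without edges show that $c_s\geq1/s$. If $d<\sqrt K$, then $|M|\leq r^{(1/s+o(1))K^{s/2}}$ by Fact~\ref{fact:nil}, and \eqref{eq:step} follows from \eqref{eq:order}. So assume $\sqrt K\leq d=O(\sqrt K)$.

Start with $W=W_1$. As long as there is $z\in A$ such that $0\neq\beta_e\in U_z$ for more than $d^{3/2}$ pairs $e$, replace $W$ by the preimage of $U_z$ in $Z$. Each step adds more than $d^{3/2}$ edges to $\Delta$, so there are at most $\sqrt d$ steps. By Lemma~\ref{lem:fibers}, the final $W$ satisfies $d(W/W_0)=O(\ell^8d^{3/2})=o(d^2)$. For this $W$,
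\[
 g\geq\Bigl(\binom d2-q_2(\Delta)d^2-d^{3/2}-Q\Bigr)|A|,
\]
so Proposition~\ref{prop:joint} gives
\begin{equation}\label{eq:Ktau}
 K\geq(\tau(\Delta)-o(1))d^2.
\end{equation}

We now work in the graded Lie ring with components $\mathfrak n_i=\gamma_i/\gamma_{i+1}$. Let $\mathfrak h_i$ be the image of $H\cap\gamma_i$ in $\mathfrak n_i$. For $x\in X$, the map $h\mapsto[h,x]$ is a homomorphism from $H\cap\gamma_i$ to $\mathfrak n_{i+1}/\mathfrak h_{i+1}$, and it vanishes on $H\cap xHx^{-1}\cap\gamma_i$. By Proposition~\ref{prop:cover}(2) and \eqref{eq:order}, its image has order at most $r^{O(\ell^{4s})}$. Define
\[
 J_2=W/\gamma_3,\qquad J_{i+1}=\mathfrak h_{i+1}+\sum_{x\in X}[J_i,x].
\]
Then $|J_2/\mathfrak h_2|\leq r^{o(d^2)}$ and $|J_{i+1}/\mathfrak h_{i+1}|\leq\bigl(r^{O(\ell^{4s})}|J_i/\mathfrak h_i|\bigr)^d$. Thus $|J_s/\mathfrak h_s|\leq r^{o(d^s)}$.

Let $\Lambda\leq\mathfrak n_s=\gamma_s$ be the image of the degree $s$ part of the free Lie ring on $X$. In degree $s$, the ideal defining $\mathfrak L(\Delta)$ is spanned by the left-normed brackets $[x_1,\dots,x_s]$ in which $x_1x_2$ is an edge of $\Delta$. These brackets map into $J_s$. By Fact~\ref{fact:lie}, we get $|(\Lambda+J_s)/J_s|\leq r^{\phi_s(\Delta)}$.

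The group $\gamma_s(M)$ is generated by $\Lambda$ and $O(\ell^4d^{s-1})$ commutators involving $Y$, and $[M:\gamma_s(M)]\leq r^{O(d^{s-1})}$. Combining these estimates with \eqref{eq:phi} gives
\[
 \log_r[M:M\cap H]\leq(\rho_s(\Delta)+o(1))d^s.
\]
By compactness, $\rho_s(\Delta)\leq c_s\tau(\Delta)^{s/2}+o(1)$ as $d\to\infty$. Now \eqref{eq:step} follows from \eqref{eq:order} and \eqref{eq:Ktau}.

\medskip\noindent\emph{Optimality.}
Let $q\in\mathcal Q$ attain $c_s$. Replacing the vertices of a graph by independent sets of equal size preserves every $q_k$. So there are graphs $\Delta_d$ on $d$ vertices, one for each $d$, with $q(\Delta_d)\to q$. Reduce $\mathfrak L(\Delta_d)$ modulo $r$ and modulo the terms of degree greater than $s$. When $r$ is coprime to $s!$, the Baker--Campbell--Hausdorff formula makes this Lie ring into an $s$-step nilpotent group of exponent $r$, by the Lazard correspondence~\cite{Laz}. This group has order at least $r^{\phi_s(\Delta_d)}$ and is generated by the vertex set $A$, in which adjacent vertices commute.

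Three distinct vertices spanning $0,1,2,3$ non-edges have at most $1,2,4,6$ different products, respectively. Summing over triples gives $|A^3|\leq\tau(\Delta_d)d^3+O(d^2)$. Thus for every large $K$ we can choose $d\sim\sqrt{K/\tau(q)}$ with $|A^3|\leq K|A|$. Then \eqref{eq:phi} gives $\log_r(|\gen A|/|A|)\geq(c_s-o(1))K^{s/2}$.

\medskip\noindent\emph{The values of $c_s$.}
We have $\rho_2=\frac12-q_2\leq\frac12\tau$, so $c_2=1/2$.

Next, $\rho_3=\frac13-q_2+q_3$. For fixed $q_2$, the derivative of $\rho_3/\tau^{3/2}$ in $q_3$ has the sign of $2\tau-3\rho_3=1-q_2-q_3$, which is positive for $q_2\leq1/2$ and $q_3\leq1/6$. If $q_2=x^2/2$, then $q_3\leq x^3/6$ by the Kruskal--Katona theorem. Equality is attained in the limit by a clique on $xd$ vertices together with isolated vertices. This gives the formula for $c_3$. The maximum is at the real root $x=0.6556\ldots$ of $x^3-5x^2+12x-6$.

Finally, these graphs have limit $q_k=x^k/k!$ for $k\geq2$. For $s\geq3$ and small $x$,
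\[
 \rho_s=\frac1s-q_2+q_3+O(x^4),\qquad\tau^{s/2}=1-sq_2+\frac s2q_3+O(x^4).
\]
The ratio is $1/s+x^3/12+O(x^4)$, so $c_s>1/s$.
\end{proof}

We finish with the examples showing that Theorems~\ref{thm:main} and~\ref{thm:two} are sharp.

\begin{example}\label{ex:simplex}
Let $A$ be the standard basis of $(\Z/r\Z)^d$. Its $m$-fold sumset has at most $\binom{d+m-1}m$ elements, so we may take $K=(1+o(1))d^{m-1}/m!$ and $L=d^2$. Then $\kappa=(1+o(1))d$. A subgroup of index at most $|A|$ has order at least $r^d/d$, and therefore needs at least $d-\log_2d$ generators.
\end{example}

\begin{example}\label{ex:free}
This adapts \cite[Example 6.1]{JKR} to every exponent. On the set $(\Z/r\Z)^d\times(\Z/r_*\Z)^{\binom d2}$, define
\[
 (u,a)(v,b)=\bigl(u+v,\ a+b+(u_iv_j)_{i<j}\bigr).
\]
This is a $2$-step nilpotent group, and its exponent is $r$ because $r_*$ divides $\binom r2$. It is generated by the set $A$ of the $d$ elements $(e_i,0)$, where $e_i$ are the standard basis vectors. With $K=d^2$ we have $|A^3|\leq K|A|$, while
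\[
 \frac{|\gen A|}{|A|}=\frac{r^dr_*^{\binom d2}}d\geq\frac{r_*^{K/2}\,r^{\sqrt K/2}}{\sqrt K}.
\]
\end{example}

\begin{thebibliography}{CFPY24}

\bibitem[Agr26]{Agr} K. Agrawal, \emph{Small doubling in nilpotent groups of bounded exponent}, arXiv:2612.50746.

\bibitem[BS84]{BS} L. Babai and E. Szemer\'edi, \emph{On the complexity of matrix group problems I}, Proc. 25th FOCS (1984), 229--240.

\bibitem[BGT12]{BGT} E. Breuillard, B. Green, and T. Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES 116 (2012), 115--221.

\bibitem[CFPY24]{CFPY} D. Conlon, J. Fox, H. T. Pham, and L. Yepremyan, \emph{On the clique number of random Cayley graphs and related topics}, arXiv:2412.21194.

\bibitem[CS10]{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010), 1367--1396.

\bibitem[DK92]{DK} G. Duchamp and D. Krob, \emph{The free partially commutative Lie algebra: bases and ranks}, Adv. Math. 95 (1992), 92--126.

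\bibitem[ER65]{ER} P. Erd\H os and A. R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. 14 (1965), 127--138.

\bibitem[EZ12]{EZ} C. Even-Zohar, \emph{On sums of generating sets in $\Z_2^n$}, Combin. Probab. Comput. 21 (2012), 916--941.

\bibitem[EZL14]{EZL} C. Even-Zohar and S. Lovett, \emph{The Freiman--Ruzsa theorem over finite fields}, J. Combin. Theory Ser. A 125 (2014), 333--341.

\bibitem[GT09]{GT} B. Green and T. Tao, \emph{Freiman's theorem in finite fields via extremal set theory}, Combin. Probab. Comput. 18 (2009), 335--355.

\bibitem[Hel15]{Hel} H. A. Helfgott, \emph{Growth in groups: ideas and perspectives}, Bull. Amer. Math. Soc. 52 (2015), 357--413.

\bibitem[JKR26]{JKR} Y. Jing, Z. Kong, and S. Roy, \emph{Projection and fibering in groups of bounded exponent}, arXiv:2609.13021.

\bibitem[JT26]{JT} Y. Jing and C.-M. Tran, \emph{Convex models and quantitative structures of approximate groups}, arXiv:2612.50744.

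\bibitem[Laz54]{Laz} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.

\bibitem[PS06]{PS} S. Papadima and A. I. Suciu, \emph{Algebraic invariants for right-angled Artin groups}, Math. Ann. 334 (2006), 533--555.

\bibitem[Qua26]{QS} \emph{The quantitative structure of approximate groups}, preprint, arXiv:2612.19666.

\bibitem[Ruz99]{Ruzsa} I. Z. Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque 258 (1999), 323--326.

\bibitem[San12]{Sanders} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE 5 (2012), 627--655.

\bibitem[Sch11]{Schoen} T. Schoen, \emph{Near optimal bounds in Freiman's theorem}, Duke Math. J. 158 (2011), 1--12.

\bibitem[Spe71]{Spencer} J. Spencer, \emph{Minimal scrambling sets of simple orders}, Acta Math. Acad. Sci. Hungar. 22 (1971), 349--353.

\bibitem[Zel91]{Zel} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. 36 (1991), 41--60; \emph{Solution of the restricted Burnside problem for $2$-groups}, Mat. Sb. 182 (1991), 568--592.

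\end{thebibliography}

\end{document}
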